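# Improved Bounds on Common Neighbourhoods in Regular Triangle-Free Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $a(\rho)$ be the largest possible minimum density of the common neighbourhood of two non-adjacent vertices in a regular triangle-free graph of edge density $\rho$. We improve Razborov's upper bound on $a(\rho)$ for every $0<\rho\le 1/3$, except at the densities of the Petersen graph and of triangle-free Krein graphs, where it is attained. For $3/10\le\rho\le1/3$, $\rho\ne5/16$, we prove $a(\rho)\le(1-2\rho)/4$. This gives two new exact values, $a(11/34)=3/34$ and $a(1/3)=1/12$; the latter answers a question of Razborov. For small $\rho$ we give a quantitative improvement of his Krein bound, which answers another of his questions.

## 1. Introduction

In a triangle-free strongly regular (TFSR) graph, all non-adjacent pairs have the same number of common neighbours. Razborov [Raz] turned the existence problem for these graphs into an extremal problem by asking only for a lower bound on that number. For a regular triangle-free graph $G$ with $n$ vertices and degree $\rho n$, put
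$$a(G)=\min_{uv\notin E(G)}\frac{|N(u)\cap N(v)|}{n},$$
and let $a(\rho)$ be the maximum of $a(G)$ over all such graphs. As explained in [Raz], the case $\rho>1/3$ is covered by a theorem of Brandt and Thomassé. We assume throughout that $0<\rho\le1/3$.

The main theorem of [Raz] is a bound $a(\rho)\le a_0(\rho)$, where $a_0$ consists of seven algebraic pieces. The first piece is a function $\mathsf{Krein}(\rho)$ derived from the Krein condition. It is used for
$$\rho\le\rho_0=\tfrac3{98}(10-\sqrt2)\approx0.263.$$
The Higman–Sims, Petersen and Clebsch graphs attain $a_0$ at $\rho=11/50$, $3/10$ and $5/16$.

Two later papers are related to ours. Wang, Yang and Zhao [WYZ] show, without assuming regularity, that $a(G)>1/8$ forces a homomorphism to $C_5$. In our range this gives $a(\rho)\le1/8$, which is better than $a_0$ for $\rho>5/16$. Ihringer [Ihr] proves asymptotic Krein bounds for graphs whose codegrees have small variance.

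Our result, Theorem 3.1, improves both $a_0$ and the bound $1/8$. We comment on its main features.

**Remark 1.** The Clebsch graph is an isolated exception. Whereas $a(5/16)=1/8$, at every other density $a(\rho)\le\min(\rho/3,(1-2\rho)/4)$. The line $(1-2\rho)/4$ is attained at both ends of $[3/10,1/3]$ and at $11/34$. In particular $a(1/3)=1/12$, while $a_0(1/3)=2/15$.

**Remark 2.** For small $\rho$, the Krein bound improves the trivial bound $\rho^2/(1-\rho)$ by $(1+o(1))\rho^5$. We gain a further $\Omega\big(\rho^5/\sqrt{\log(1/\rho)}\big)$ whenever $1/\rho$ is bounded away from the integers. The gain has an arithmetic source: an approximate form of the integrality condition for eigenvalues survives the relaxation.

**Remark 3.** We do not decide whether the $M_{22}$, Gewirtz and Hoffman–Singleton graphs are extremal for their densities. On $[9/32,3/10)$, where $a_0(\rho)=\rho/3$, our improvement is only that the inequality is strict.

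## 2. Preliminaries

We use the following finiteness theorem.

**Theorem 2.1** ([Raz, §4]). *The maximum defining $a(\rho)$ is attained. For every $\epsilon>0$, only finitely many $\rho$ satisfy $a(\rho)\ge\epsilon$.*

Following [Raz], we identify vertices with equal neighbourhoods. Thus $G$ is a finite twin-free triangle-free graph with a positive probability measure $\mu$ on its vertices, and $\mu(N(u))=\rho$ for all $u$. We write $a=a(G)$ and assume $a>0$. The notation $|S|$ always means cardinality.

We use three facts without comment: adjacent vertices have disjoint neighbourhoods, no neighbourhood contains another, and every neighbourhood is a maximal independent set. Also, if the underlying graph is $t$-regular on $n$ vertices, then summing $\mu(N(u))$ over $u$ gives $\rho=t/n$.

For distinct non-adjacent $u,v$, let
$$P(u,v)=N(u)\cap N(v),\qquad p(u,v)=\mu(P(u,v))\ge a,\qquad d(u,v)=\mu(N(u)\setminus N(v)),$$
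$$I(u,v)=V(G)\setminus(N(u)\cup N(v)),\qquad H(u,v)=I(u,v)\setminus\{u,v\}.$$
Let $\Gamma(u,v)$ be the induced bipartite graph with sides $N(u)\setminus N(v)$ and $N(v)\setminus N(u)$. Both sides have measure $d(u,v)>0$. The neighbourhood in $\Gamma(u,v)$ of a vertex $x\in N(u)\setminus N(v)$ is $P(x,v)$. Hence all weighted degrees in $\Gamma(u,v)$ are at least $a$.

## 3. The statement of the main result

For real $q>0$ put
$$n_q=q^2(q+3)^2,\qquad k_q=q(q^2+3q+1),\qquad c_q=q(q+1).$$
The function $n_q/k_q=q+3-\frac{q+3}{q^2+3q+1}$ increases from $0$ to $\infty$, so the equation $\rho=k_q/n_q$ defines $q=q(\rho)$. In [Raz], $\mathsf{Krein}(\rho)$ is the unique root in $[\rho^2,\rho^2/(1-\rho)]$ of
$$z^3+(3\rho-4)z^2+(5\rho-1)z-4\rho^3+\rho^2.$$
Substitution shows that $\mathsf{Krein}(\rho)=c_q/n_q$. The density $\rho_0$ corresponds to $q=\sqrt2$, and $\mathsf{Krein}(\rho)\ge\rho/3$ exactly when $\rho\ge\rho_0$.

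A *Krein graph* $\mathrm{Kr}(q)$, for a positive integer $q$, is a strongly regular graph with parameters $(n_q,k_q,0,c_q)$. The Clebsch graph is $\mathrm{Kr}(1)$ and the Higman–Sims graph is $\mathrm{Kr}(2)$.

For $q>1$, let $\tau$ be the distance from $q$ to the nearest integer. Put
$$\psi(q)=\tau\left(1+\frac{\log q}{\log(1/\tau)}\right)^{-1/2},$$
with $\psi(q)=0$ if $\tau=0$. Logarithms are natural.

**Theorem 3.1.** *There is an absolute constant $\kappa>0$ such that the following hold.*

1. *If $3/10\le\rho\le1/3$ and $\rho\ne5/16$, then $a(\rho)\le(1-2\rho)/4$. Equality holds for $\rho=3/10,\ 11/34,\ 1/3$.*
2. *If $\rho<3/10$, then $a(\rho)<\rho/3$.*
3. *If $\rho\le\rho_0$ and $q=q(\rho)$, then $a(\rho)\le\mathsf{Krein}(\rho)-\kappa\rho^5\psi(q)$. Moreover, $a(\rho)=\mathsf{Krein}(\rho)$ if and only if $q$ is an integer and $\mathrm{Kr}(q)$ exists.*

By [Raz, §§3 and 5.1], $a_0(\rho)\ge\rho/3$ on $[\rho_0,1/3]$. We can therefore describe all cases of equality in Razborov's theorem.

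**Corollary 3.2.** *We have $a(\rho)=a_0(\rho)$ if and only if $\rho=3/10$ or $\rho$ is the density of a Krein graph.*

For example, $\mathrm{Kr}(3)$ does not exist [GM], so $a(19/108)<1/27$.

## 4. A spectral estimate

In this section we prove the Krein bound for all densities, together with an upper bound on every codegree. The test function comes from a partition of the vertex set, as in the usual quotient matrix method [Hae].

A kernel $\mathbf K$ acts on $L^2(\mu)$ by $\mathbf Kf(u)=\sum_v\mathbf K(u,v)f(v)\mu(v)$. Let $\mathbf A$ be the adjacency kernel and $\mathbf J$ the all-one kernel. Put $\mathbf E(u,v)=p(u,v)-a$ for distinct non-adjacent $u,v$, and $\mathbf E(u,v)=0$ otherwise. Then
$$(\mathbf A^2+a\mathbf A-a\mathbf J)f(u)=\mathbf Ef(u)+(\rho-a)\mu(u)f(u).\tag{1}$$
Let $\ell=\mathbf E1$ and $\delta=\rho^2-a(1-\rho)$. Taking $f=1$ gives
$$\delta=\ell(u)+(\rho-a)\mu(u)\qquad\text{for all }u.\tag{2}$$
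In particular $\delta>0$. Let $\lambda$ be the positive root of $\lambda^2+a\lambda=\delta$. It satisfies $(\rho-\lambda)(\rho+\lambda+a)=a$, so $\lambda<\rho$.

By (1) and (2), the operator $\mathbf L=\delta-\mathbf A^2-a\mathbf A+a\mathbf J$ is the Laplacian of $\mathbf E$:
$$\langle f,\mathbf Lf\rangle=\tfrac12\sum_{u,v}\mu(u)\mu(v)\mathbf E(u,v)(f(u)-f(v))^2\ge0.$$
On $1^\perp$ we have $\mathbf L=(\lambda-\mathbf A)(\lambda+a+\mathbf A)$. Hence the eigenvalues of $\mathbf A$ on $1^\perp$ lie in $[-\lambda-a,\lambda]$, and
$$\mathbf L\preceq(2\lambda+a)\mathbf Q,\qquad\text{where }\mathbf Q=\lambda-\mathbf A+(\rho-\lambda)\mathbf J.\tag{3}$$

**Lemma 4.1.** *Put $p^*=\lambda(\rho+\lambda-a)/a$. Let $u,v$ be distinct and non-adjacent, and write $P=P(u,v)$, $p=p(u,v)$ and $\gamma=\frac{2(\rho-\lambda)(\rho-p)}{\lambda+(\rho-\lambda)p}$. Then*
$$\gamma\sum_{w\in P,\ w'\notin P}\mu(w)\mu(w')\mathbf E(w,w')\le(2\lambda+a)(\lambda+a)(p^*-p).$$
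*In particular $a\le p\le p^*$.*

*Proof.* Let $f$ equal $1$ on the vertices of $\Gamma(u,v)$, $-\gamma$ on $P$, and $0$ elsewhere. Write $d=\rho-p$. The only edges in the support of $f$ are those of $\Gamma(u,v)$, so $\langle f,\mathbf Af\rangle\ge2ad$. Therefore
$$\begin{aligned}\langle f,\mathbf Qf\rangle&\le\lambda(2d+\gamma^2p)-2ad+(\rho-\lambda)(2d-\gamma p)^2\\&=2d(\lambda-a+\gamma\lambda)=\gamma(\lambda+a)(p^*-p).\end{aligned}$$
The last step uses $1/(\rho-\lambda)=(\rho+\lambda+a)/a$. Since $|f(w)-f(w')|\ge\gamma$ for $w\in P$ and $w'\notin P$, the lemma follows from (3). ∎

**Corollary 4.2.** *We have $a\le\mathsf{Krein}(\rho)$, with equality only for uniformly weighted Krein graphs.*

*Proof.* For fixed $\rho$, the quantities $\delta,\lambda,p^*$ are decreasing functions of $a$. At $a=c_q/n_q$ their values are
$$\delta=(k_q-c_q)/n_q^2,\qquad\lambda=q/n_q,\qquad p^*=c_q/n_q.\tag{4}$$
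So $a\le p^*$ gives the bound.

In the case of equality, $\mathbf E=0$ by Lemma 4.1, and $\mu\equiv1/n_q$ by (2). Thus $G$ is strongly regular with parameters $(n_q,k_q,0,c_q)$. We have $c_q\ne1$, since otherwise $\rho=2/5$. The identity $k_q-2c_q=q(c_q-1)$ shows that $q$ is rational, and $q^2+q=c_q$ then shows that it is an integer. ∎

## 5. The proof of Theorem 3.1

Until Section 5.3 we **rescale $\mu$ so that $a=1$**. Neighbourhoods then have measure $k$ and the whole graph has measure $3k+\theta$. In the original units,
$$k=\rho/a,\qquad\theta=(1-3\rho)/a\ge0.$$
Thus $\mu(I(u,v))=k+\theta+p(u,v)$. Call a vertex *heavy* if its weight is at least $1$, and *light* otherwise. Let $d_0\ge1$ be the minimum of $d(u,v)$. The first three parts of the next claim are variants of observations in [Raz, §5.1].

**Claim 5.1.** *Let $u,v$ be distinct and non-adjacent.*

(a) *If $d(u,v)<2$, then any two vertices on the same side of $\Gamma(u,v)$ have a common neighbour in it. In particular it is connected.*

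(b) *Distinct $w,w'\in P(u,v)$ satisfy $d(w,w')\le p(u,v)+\theta$.*

(c) *If $|P(u,v)|\ge3$, then $d_0+1\le p(u,v)+\theta$.*

(d) *If $\Gamma(u,v)$ contains a 4-cycle, then $2d_0\le d(u,v)+\theta$.*

*Proof.* Part (a) holds because degrees in $\Gamma(u,v)$ are at least $1$. Part (b) holds because $N(w)\cup N(w')\subseteq I(u,v)$.

For (c), take distinct $w_1,w_2,w_3\in P(u,v)$. It suffices to show that the union of their neighbourhoods has measure at least $k+d_0+1$. If some $x$ is adjacent to exactly two of them, say $w_1,w_2$, then $P(x,w_3)$ is disjoint from $N(w_1)\cup N(w_2)$, and we are done. Otherwise the union has measure $k+2d(w_1,w_2)$.

For (d), let $xyx'y'$ be the cycle. The sets $P(u,v)$, $N(x)\cup N(x')$ and $N(y)\cup N(y')$ are pairwise disjoint, so $k-d(u,v)+2(k+d_0)\le3k+\theta$. ∎

### 5.1. $\rho\ge3/10$: the closest pair

**Lemma 5.2.** *If $\theta<1$ and $k+\theta<4$, then $\rho=5/16$.*

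This gives the upper bound in part 1 of Theorem 3.1. Indeed, $a>(1-2\rho)/4$ means $k+\theta<4$, and $\rho\ge3/10$ means $3\theta\le k$. Together they imply $\theta<1$.

The bound is attained by the following graphs.

* For $\rho=3/10$, take the Petersen graph.
* For $\rho=1/3$, take the well-known Cayley graph of $\mathbb Z_{12}$ with generators $\pm2,\pm3$. The sums of two generators are exactly the non-generators. So the graph is triangle-free, and non-adjacent vertices have a common neighbour.
* For $\rho=11/34$, delete two adjacent vertices $u,v$ from the Clebsch graph. Give weight $2$ to their eight remaining neighbours and weight $3$ to the other six vertices. The total weight is $34$, and each degree is $2+3\cdot3=11$ or $4\cdot2+3=11$. A non-adjacent pair that keeps both common neighbours has codegree at least $4$. If it loses one, say $u$, the other one $t$ is not adjacent to $u$. Nor is $t$ adjacent to $v$, since then $u,t$ would have three common neighbours. So $t$ has weight $3$.

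For the rest of Section 5.1 assume the hypotheses of Lemma 5.2. Claim 5.1(c),(d) give
$$p(u,v)\le k-2\ \Longrightarrow\ |P(u,v)|\le2,\tag{5}$$
$$d(u,v)\le k-2\ \Longrightarrow\ \Gamma(u,v)\text{ has no 4-cycle}.\tag{6}$$

When a non-adjacent pair $w,w'$ is fixed, we write
$$C=P(w,w'),\quad H=H(w,w'),\quad d=d(w,w'),\quad m=\mu(C)=k-d,\quad C_x=N(x)\cap C.$$
Every $s\in C$ has $N(s)\subseteq H\cup\{w,w'\}$, and so
$$\mu(H\setminus N(s))=m+\theta<3.\tag{7}$$
Removing the neighbourhood of a second vertex of $C$ leaves measure less than $2$. Hence, for $x\in H$,
$$\mu(N(x)\cap H)\ge2\ \Longrightarrow\ |C_x|\le1.\tag{8}$$

#### 5.1.1. Sides with one vertex

**Claim 5.3.** *Both sides of every graph $\Gamma(w,w')$ have at least two vertices.*

*Proof.* Suppose that $N(w)\setminus N(w')=\{z\}$, and let $Y=N(w')\setminus N(w)$. Then $z$ is adjacent to all of $Y$, and $\mu(z)=\mu(Y)=d$.

No vertex $x\in H$ has neighbours in both $\{z\}$ and $Y$. So $C_x$ equals $P(x,w)$ or $P(x,w')$, and $\mu(C_x)\ge1$. For the same reason $x$ has a neighbour in $H$, as otherwise $N(x)$ would lie in $N(w)$ or $N(w')$. Consequently $\mu(C_x)\le m-1\le k-2$. Since $H\ne\emptyset$ by (7), we get $m\ge2$ and $d\le k-2$. Now (5) gives $|C_x|\le2$ and $|Y|=|P(z,w')|\le2$.

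Partition $H$ into the set $A$ of neighbours of $z$, the set $B$ of vertices with a neighbour in $Y$, and the remainder $R$.

Suppose that $r\in R$. We have $P(r,z)\subseteq A$ and $P(r,y)\subseteq B$ for $y\in Y$. By (8), $C_r=\{s\}$ for a heavy vertex $s$. Put
$$K=H\setminus N(s),\qquad L=H\cap N(s).$$
As $\mu(C\setminus\{s\})<2$, any two vertices of $K$ have a common neighbour. So $K\cup\{s\}$ is an independent set containing $N(r)$, and therefore
$$N(r)=K\cup\{s\},\qquad\mu(s)=d-\theta,\qquad L\cap R=\{r\}.\tag{9}$$
The last assertion holds because $G$ is twin-free.

The set $P(s,z)$ contains $w$ and avoids the disjoint subsets $Y$ and $P(r,z)$ of $N(z)$. Similarly, $P(s,y)$ contains $w'$ and avoids $z$ and $P(r,y)$. By (5),
$$|L\cap A|\le1,\qquad|L\cap N(y)|\le1\quad(y\in Y).\tag{10}$$

If $Y=\{y\}$, then $\mu(R)=\mu(I(w,w'))-2m=d+\theta>0$, and the roles of $(w,z,A)$ and $(w',y,B)$ are symmetric. We thus have four cases.

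**Case 1.** $Y=\{y\}$ and $R=\{r\}$.

Suppose first that $L=\{r\}$, and take $t\in C\setminus\{s\}$. Then $N(t)$ lies in the independent set $K\cup\{w,w'\}$, and so equals it. Comparing with $N(s)$ gives $m+\theta=\mu(r)=d+\theta$. This is impossible, as $d<2\le m$.

So we may assume that there is $\alpha\in L\cap A$. Let $x\in H$ be a neighbour of $\alpha$. Then $x\in K\cap B$ and $N(x)=\{y,r,\alpha\}\cup C_x$. Since $k<4$, the vertex $\alpha$ is light. If some $t\in C\setminus\{s\}$ were not adjacent to $x$, we would have $P(x,t)\subseteq\{\alpha\}$. Hence $C_x=C\setminus\{s\}$, and
$$k=d+(d+\theta)+\mu(\alpha)+m-(d-\theta)>k,$$
a contradiction.

**Case 2.** $Y=\{y\}$ and $R$ contains a second vertex $r'$.

Let $C_{r'}=\{s'\}$. By (9), $r'\in K$ and $s'\ne s$, so $H\setminus N(s')=N(r')\cap H\subseteq L$. This set contains $r$, $P(r',z)$ and $P(r',y)$. By (9) and (10), it equals $L=\{r,\alpha,\beta\}$, where $\alpha\in A$ and $\beta\in B$ are heavy. Symmetrically, $K=H\cap N(s')=\{r',\alpha',\beta'\}$ with heavy $\alpha'\in A$ and $\beta'\in B$.

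The common neighbours of $\alpha,\beta'$ lie in $C\setminus\{s,s'\}$, which has measure less than $1$. So $\alpha\beta'$ is an edge, and likewise $\alpha'\beta$.

If $t\in C\setminus\{s,s'\}$, then $N(t)\cap H$ is therefore contained in one of $K,L,A,B$. The first two options give $N(t)\subseteq N(s')$ or $N(t)\subseteq N(s)$. The other two give $\mu(N(t))<m+d=k$, because $\mu(w)+\mu(w')=k-\mu(K)\le d$. Hence $C=\{s,s'\}$.

Finally, $N(\alpha)\supseteq\{z,s,\beta',r'\}$ and $N(\alpha')\supseteq\{z,s',\beta,r\}$. Adding the measures gives $2k\ge2d+m+2+(d+\theta)$. Thus $m\ge3$, contrary to (7).

In the remaining cases $Y=\{y,y'\}$. All vertices of $\Gamma(y,y')$ lie in $H$, and $d(y,y')\le d+\theta<2$ by Claim 5.1(b).

**Case 3.** $|Y|=2$ and there is $r\in R$.

The graph $\Gamma(y,y')$ is connected, so one side lies in $L$ and the other in $K$. Say $N(y)\setminus N(y')\subseteq L$. This side has one vertex by (10). Also $P(r,y)\subseteq N(y)\cap N(y')$, since $P(r,y)\subseteq K$.

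The set $P(r,y')$ thus contains $P(r,y)$, and by (9) it contains the whole side $N(y')\setminus N(y)$. It avoids $s$ and $P(r,z)$, so it has at most two vertices by (5). Hence both sides of $\Gamma(y,y')$ have one vertex, which Cases 1 and 2 exclude.

**Case 4.** $|Y|=2$ and $R=\emptyset$.

We first show that $H\setminus N(s)$ is independent for some $s\in C$, so that $G[H]$ is bipartite. If $s$ is heavy, this follows as before. If $C$ has no heavy vertex, then $|C_x|=2$ for all $x\in H$, and the assertion is clear when $|C|\le4$. Suppose that $|C|\ge5$. All sets $H\cap N(s)$ have the same measure $\nu$, and double counting gives $|C|\nu=2(\nu+m+\theta)$. So $\nu<2$. Each $x\in H\setminus N(s)$ has $P(x,s)\subseteq H\cap N(s)$, so any two such vertices have a common neighbour, as required.

Next, $\Gamma(y,y')$ is complete bipartite. Otherwise Claim 5.1(a) gives a path $x\,x_1\,x_2\,x'$ in it with non-adjacent ends. As $G[H]$ is bipartite, $P(x,x')\subseteq C\setminus(C_{x_1}\cup C_{x_2})$. This set has measure at most $m-2<1$, a contradiction.

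For $x\in N(y)\setminus N(y')$, the set $P(x,y')$ avoids the disjoint sets $C_x$ and $P(x,z)$. Hence $d(y,y')=p(x,y')\le k-2$. By (6), $\Gamma(y,y')$ has a side with one vertex.

The pair $y,y'$ must then itself fall under Case 4. So every vertex of $G$ has a neighbour in $\{y,y'\}\cup V(\Gamma(y,y'))\subseteq Y\cup H$. But $w$ has no such neighbour. ∎

We now choose a closest pair. Suppose that $G$ has no 4-cycle. It has diameter 2 and every vertex has at least two neighbours, so it is a Moore graph: it is $t$-regular on $t^2+1$ vertices for some $t$ (see [GR, §5.8]). Every vertex is the only common neighbour of some pair, and so is heavy. Thus $t\le k<4$, and $\rho\le1/3$ forces $t=3$. But then $\rho=3/10$ and $\theta=k/3\ge1$.

So $G$ has a 4-cycle, and Claim 5.1(b) gives $2d_0\le k+\theta<4$. Fix $w,w'$ with $d=d(w,w')=d_0<2$. Since $\theta<1$, Claim 5.1(c),(d) show that $\Gamma(w,w')$ has no vertex with three neighbours and no 4-cycle. By Claims 5.1(a) and 5.3, it is a path on four vertices or a hexagon.

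#### 5.1.2. The path

Let the path be $z'\,y\,z\,y'$, with $z,z'\in N(w)$ and $y,y'\in N(w')$. Then $y,z$ are heavy and $y',z'$ are light. Put
$$A=H\cap N(z),\quad B=H\cap N(y),\quad R=H\setminus(A\cup B),\quad A^*=A\setminus N(z'),\quad B^*=B\setminus N(y').$$
As before, $\mu(R)=d+\theta$. The set $R_0=P(y',z')$ lies in $R$. Let
$$R_z=(R\cap N(z'))\setminus R_0,\qquad R_y=(R\cap N(y'))\setminus R_0.$$
The set $R_0\cup R_z=N(z')\setminus N(z)$ has measure at least $d$, so $\mu(R_y)\le\theta<1$. Likewise $\mu(R_z)<1$.

A vertex $x\in H\setminus R_0$ has neighbours on at most one side of the path, so $\mu(C_x)\ge1$. A vertex $x\in R_0$ has $\mu(C_x)\ge1-\mu(z')$. It also has a neighbour in $A^*$, because $P(x,z)\subseteq\{y'\}\cup A^*$, and similarly one in $B^*$.

For $\alpha\in A^*$ we have $p(\alpha,w)=\mu(z)+\mu(C_\alpha)\ge2$. Therefore
$$d\le d(\alpha,w)\le k-2,\qquad\mu(R)<2.\tag{11}$$

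**Claim 5.4.** *The sets $R_z$ and $R_y$ are non-empty.*

*Proof.* Suppose that $R_z=\emptyset$. Then $R_0=N(z')\setminus N(z)$ has at least two vertices by Claim 5.3, so it contains a light vertex $x_1$. Let $\alpha\in A^*$ be adjacent to $x_1$. The set $P(\alpha,z')\subseteq R_0$ contains another vertex $x_2$.

By (6) and (11), $\Gamma(\alpha,w)$ has no 4-cycle, so $C_{x_1}\cap C_{x_2}=\emptyset$. Hence
$$d(\alpha,w)\ge\mu(z')+2(1-\mu(z'))\ge3-d.$$
Together with (11), this gives $k\ge7/2$.

On the other hand, the sets $N(y')\cup N(z')$, $C_\alpha$ and $N(x_1)\cup N(x_2)$ are pairwise disjoint. So
$$(2k-d-\theta)+1+(k+d)\le3k+\theta,$$
that is, $\theta\ge1/2$. This contradicts $k+\theta<4$. The proof for $R_y$ is symmetric. ∎

Take $r\in R_z$. We have $P(r,z)\subseteq A^*$ and $P(r,y')\subseteq(B\setminus B^*)\cup R_y$. So $r$ has a neighbour in $B\setminus B^*$, and by (8), $C_r=\{s\}$ with $s$ heavy. Symmetrically, any $r'\in R_y$ has $P(r',y)\subseteq B^*$ and $C_{r'}=\{s'\}$ with $s'$ heavy.

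Suppose that $s\ne s'$. Then $\mu(N(w)\setminus\{s,s',z\})<1$, so every vertex of $H$ is adjacent to $s$ or $s'$. By symmetry, assume that some $x\in R_0$ is adjacent to $s$. A neighbour of $x$ in $B^*$ and a neighbour of $r$ in $B\setminus B^*$ are then both adjacent to $s'$. Together with $w'$, they give $|P(s',y)|\ge3$. But $P(s',y)$ avoids $z$ and $P(r',y)$, which contradicts (5).

So all vertices of $R_y\cup R_z$ are adjacent to the same $s$, and $r$ has no neighbour in $R_y$. Now $P(r,y')$, $P(r',y)$, $P(s,y)$ and $\{z\}$ are four disjoint subsets of $N(y)$, each of measure at least $1$. This contradicts $k<4$, and the path is ruled out.

#### 5.1.3. The hexagon

Let the sides be $\{z_1,z_2,z_3\}\subseteq N(w)$ and $\{y_1,y_2,y_3\}\subseteq N(w')$, with $z_i$ adjacent to $y_j$ exactly when $i\ne j$. Below, $\{i,j,l\}=\{1,2,3\}$.

Any two vertices on one side have total weight at least $1$. So $d\ge3/2$, and all six vertices are light. Since $p(u,v)\le k-d$ for every pair and $k+\theta<2d+1$, Claim 5.1(c) shows that **no two vertices of $G$ have three common neighbours**.

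Every $x\in H$ has $C_x\ne\emptyset$. Otherwise it would have two neighbours on each side of the hexagon, creating a triangle. By (7), $C$ is not a single vertex, so $C=\{s,s'\}$. As $P(s,s')=\{w,w'\}$, the sets $N(s)$ and $N(s')$ partition $H$. Then (7) gives $\mu(w)+\mu(w')=d-\theta<2$, and we may assume that $w$ is light.

It follows that $P(z_i,s)=\{w,x_i\}$ and $P(z_i,s')=\{w,x_i'\}$ for some $x_i,x_i'\in H$. These six vertices are distinct, because $P(z_i,z_j)=\{w,y_l\}$.

The set $P(z_i,y_i)$ lies in $\{x_i,x_i'\}$; say it contains $x_i$. If $x_i'$ were not adjacent to $y_i$, we would have $P(x_i',y_i)\subseteq H\cap P(s,y_i)=\{x_i\}$, although $x_i,x_i'$ are non-adjacent. So $y_i$ is adjacent to both $x_i$ and $x_i'$.

Any further vertex $x\in H$, say adjacent to $s$, would have no neighbours on the hexagon. Then $P(x,w)=\{s\}$ and $P(x,z_i)=\{x_i'\}$ for all $i$, forcing $k\ge4$. So $G$ has 16 vertices.

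Finally, $P(x_i,z_j)\subseteq\{y_i,x_j'\}$ and $y_i$ is light, so $x_i$ is adjacent to $x_j'$. All edges are now determined, and the underlying graph is 5-regular. Hence $\rho=5/16$. This proves Lemma 5.2 and part 1 of Theorem 3.1.

### 5.2. $\rho<3/10$: independent triples

Suppose that part 2 fails. Then $k\le3$ and $(k,\theta)\ne(3,1)$, and $\theta\ge1$ by Lemma 5.2. In the present units, Section 4 gives
$$\lambda^2+\lambda=\delta=k^2-2k-\theta=\ell(u)+(k-1)\mu(u),\qquad\lambda(k+\lambda-1)\ge1.\tag{12}$$
Our assumptions imply $\delta<k-1$. So **all vertices are light**, and $\lambda<1$. The inequality in (12) gives $\lambda\ge\sqrt2-1$. Hence $\delta>1/2$ and
$$\theta<5/2.\tag{13}$$

By a *triple* we mean three distinct pairwise non-adjacent vertices. For a triple $w_1,w_2,w_3$, let $F_S$ be the set of vertices adjacent to $w_i$ exactly for $i\in S$. As before, $\{i,j,l\}=\{1,2,3\}$.

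**Claim 5.5.** *Every triple has a common neighbour.*

*Proof.* Suppose that $F_{123}=\emptyset$. Then $\mu(F_{jl})\ge1$, and $P(x,w_i)\subseteq F_i$ for all $x\in F_{jl}$. Since $k\le3$, all six sets $F_i,F_{jl}$ have measure $1$, and $F_i$ is completely joined to $F_{jl}$. The same description applies to every triple without a common neighbour.

We show that non-adjacent $x_1\in F_1$ and $x_2\in F_2$ satisfy $P(x_1,x_2)=F_3$. Otherwise they have a common neighbour $o\notin F_3$. It is distinct from and non-adjacent to all the $w_i$, and it has no neighbours in $F_{23}\cup F_{13}$. So $P(o,w_3)=F_3$, and the triple $o,w_2,w_3$ has no common neighbour.

By the description above, $P(o,w_2)$ is completely joined to $N(w_3)\setminus(F_{23}\cup F_3)=F_{13}$. This forces $P(o,w_2)=F_2$, and similarly $P(o,w_1)=F_1$. So there are no edges between $F_1\cup F_{23}$ and $F_2\cup F_{13}$. The difference of the indicators of these two sets has mean zero and Rayleigh quotient $1$ for $\mathbf A$. This contradicts $\lambda<1$.

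Thus every vertex of $F_i$ is completely joined to $F_j$ or to $F_l$. At most one is completely joined to $F_j$, since two such vertices would have codegree greater than $2=k-1$. As $|F_i|\ge2$, some vertex of $F_i$ is completely joined to $F_{i+1}$, for each $i$ modulo 3. These three vertices form a triangle. ∎

The next claim is an instance of the extension property studied by Cherlin and by Even-Zohar and Linial; see [EL, §2]. We give a direct proof.

**Claim 5.6.** *For every triple $u,v,z$, some vertex is adjacent to $u$ and $v$ but not to $z$.*

*Proof.* If $P(u,v)\subseteq N(z)$, then $N(z)\subseteq N(u)\cup N(v)$. Indeed, for $x\in N(z)$ outside this union, a common neighbour of $x,u,v$ would form a triangle with $x,z$.

In that case $k=p(u,v)+d(z,u)+d(z,v)$. So $d(z,u)=1$, and $\Gamma(u,z)$ is complete bipartite. Take distinct $x,x'\in N(u)\setminus N(z)$. Then $P(x,z)=P(x',z)$. The first paragraph gives $N(x')\subseteq N(x)\cup N(z)$, and hence $N(x')\subseteq N(x)$, a contradiction. ∎

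The rest of the argument follows the case division of [Raz, §5.1]. The use of an edge between $F_2$ and $F_3$ in the next proof also comes from there.

**Claim 5.7.** *For every triple, $\mu(F_i)\ge1$ and $\mu(N(w_1)\cup N(w_2)\cup N(w_3))\ge k+5/2$.*

*Proof.* By Claim 5.6 there is $x\in F_{jl}$, and $P(x,w_i)\subseteq F_i$.

Now take $x\in F_2$. Claim 5.6, applied to $x,w_3,w_1$, gives a neighbour $x'\in F_3$ of $x$. The sets $P(x,w_1)$ and $P(x',w_1)$ are disjoint subsets of $F_1\cup F_{12}\cup F_{13}$. Therefore
$$d(w_1,w_2)+d(w_1,w_3)=2\mu(F_1)+\mu(F_{12})+\mu(F_{13})\ge3.$$
Say $d(w_1,w_2)\ge3/2$. The union has measure $k+d(w_1,w_2)+\mu(F_3)\ge k+5/2$. ∎

Fix $u,v$ with $p(u,v)=1$. Write $P=P(u,v)=\{w_1,\dots,w_c\}$, with weights $\mu_1\le\dots\le\mu_c$. Put $I=I(u,v)$ and $H=H(u,v)$. By (13),
$$\mu(I)=k+\theta+1<k+7/2.$$
For $x\in H$, the set $P_x=N(x)\cap P$ is a non-empty proper subset of $P$, by Claims 5.5 and 5.6. So $c\ge2$. Also,
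$$T(x):=\mu(N(x)\cap H)=k-p(x,u)-p(x,v)+\mu(P_x)\le1+\mu(P_x).\tag{14}$$

#### 5.2.1. $c=2$

Here $I=N(w_1)\cup N(w_2)$, so $\theta+1=d(w_1,w_2)\le k-1$. This forces the excluded values $(k,\theta)=(3,1)$.

#### 5.2.2. $c=3$

We use the sets $F_S$ of the triple $w_1,w_2,w_3$. For $x\in F_i$, the sets $P(x,w_j)$ and $P(x,w_l)$ lie in $H$ and intersect in $N(x)\cap F_{jl}$. By (14),
$$\mu(F_{jl})\ge\mu(N(x)\cap F_{jl})\ge1-\mu_i.\tag{15}$$
Since $k=\mu(F_i)+\mu(F_{ij})+p(w_i,w_l)$, it follows that
$$\mu(F_i)-1\le1-\mu(F_{ij})\le\mu_l.\tag{16}$$
Counting the neighbours in $P$ of the vertices of $I$, we also get
$$3(\theta+1)=3\mu(I)-3k=2\sum_i\mu(F_i)+\sum_{j<l}\mu(F_{jl})\ge8+2(\mu(F_1)-1).\tag{17}$$

Suppose that $F_{jl}=\{z\}$. By (12), $\mu(z)\le(3-\theta)/2$, strictly so if $k<3$. If $k=3$, then $p(z,u)+p(z,v)+p(z,w_i)=3+\mu_j+\mu_l$, so $\ell(z)>0$ and the inequality is again strict. With (15), this shows that
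$$|F_{jl}|=1\ \Longrightarrow\ \theta<1+2\mu_i.\tag{18}$$

Suppose instead that $z,z'\in F_{jl}$ are distinct. Put $\Delta=\mu\big((F_i\cap N(z))\setminus N(z')\big)$. Since $P(z',w_i)\subseteq F_i$, we have $\Delta\le\mu(F_i)-1$. All neighbours of $z$ in $H$ lie in $F_i$. So Claim 5.7, applied to $z,z',u$ and to $z,z',v$, shows that $z$ has neighbours of measure at least $1-\Delta$ in each of $N(v)\setminus P$ and $N(u)\setminus P$. Hence $3\ge\mu_j+\mu_l+1+2(1-\Delta)$, and
$$\mu_j+\mu_l\le2\Delta\le2(\mu(F_i)-1).\tag{19}$$

By (17), $\theta\ge5/3\ge1+2\mu_1$, so $|F_{23}|\ge2$ by (18). Comparing (19) with (16) gives
$$\mu_2=\mu_3=\mu(F_1)-1=1-\mu(F_{12}).$$
Then (15) shows that $F_3$ is completely joined to $F_{12}$, so $|F_{12}|=1$ by (19). Now (17) and (18) give $\frac53+\frac23\mu_3<1+2\mu_3$. Thus $\mu_2=\mu_3>1/2$, which is impossible.

#### 5.2.3. $c\ge4$

Suppose that $|P_x|\ge3$ for some $x\in H$, and take $w\in P\setminus P_x$. The set $P(x,w)\subseteq I$ is disjoint from the neighbourhoods of the vertices in $P_x$. Claim 5.7 then gives $\mu(I)\ge k+7/2$, a contradiction.

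So $|P_x|\le2$ for all $x\in H$. Summing $p(x,w)$ over $w\in P\setminus P_x$ and using (14), we obtain
$$c-|P_x|\le2T(x)\le2+2\mu(P_x).\tag{20}$$
By Claim 5.6, every set $H_{ij}=\{x\in H:P_x=\{w_i,w_j\}\}$ is non-empty. If $c\ge5$, a vertex of $H_{12}$ violates (20), since $\mu_1+\mu_2\le2/5$.

Let $c=4$. By (20), $P_x=\{w_i\}$ requires $\mu_i\ge1/2$, and hence $i=4$. Given $i<j$, choose $x$ with $P_x=P\setminus\{w_i,w_j\}$. Then $P(x,w_i)\subseteq H_{ij}$, so $\mu(H_{ij})\ge1$. But $N(w_1)$ contains $H_{12},H_{13},H_{14}$ and $u$, giving $k>3$. This proves part 2 of Theorem 3.1.

### 5.3. Small $\rho$: approximate integrality

We return to the normalization $\mu(V(G))=1$. We show that if $a$ is close to $\mathsf{Krein}(\rho)$, then some induced subgraph has most of its eigenvalues close to $q$. The following lemma then forces $q$ to be close to an integer. It rests on the classical fact that the non-zero eigenvalues of an integer matrix have an integer product. We write $\|Z\|_1$ for the sum of the singular values of $Z$.

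**Lemma 5.8.** *Let $M$ be a symmetric integer $m\times m$ matrix of spectral norm at most $T$, where $T\ge1$. Let $0<\tau=|t|\le1/2$. If $M=t\,\mathrm{Id}+Y+Z$ with $\operatorname{rank}Y\le g$ and $\|Z\|_1\le\tau m/8$, then*
$$m\le2g\left(1+\frac{\log T}{\log(1/\tau)}\right).$$

*Proof.* Assume $m>g$. Singular values satisfy $\sigma_{g+i}(Y+Z)\le\sigma_i(Z)$. So the $m-g$ eigenvalues $\xi$ of $M$ nearest to $t$ satisfy $\sum|\xi-t|\le\tau m/8$. At most $m/8$ of them vanish, and the others satisfy $\log|\xi|\le\log\tau+|\xi-t|/\tau$.

The product of all non-zero eigenvalues of $M$ has absolute value at least $1$. Hence
$$0\le g\log T-(7m/8-g)\log(1/\tau)+m/8.$$
Since $\log(1/\tau)>1/2$, the lemma follows. ∎

Write $a=\mathsf{Krein}(\rho)-\epsilon\rho^5$, so that $\epsilon\ge0$ by Corollary 4.2. Suppose first that $\rho$ is less than a sufficiently small absolute constant $\rho_*$. We must show that $\epsilon=\Omega(\psi(q))$. We may assume that $\tau>0$ and that $\epsilon$ is less than a small absolute constant. All implied constants below are absolute.

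The quantities $a,\delta,\lambda,p^*$ are within factors $1+O(\epsilon)$ of their values at the Krein bound, given in (4). In particular,
$$q=\Theta(\rho^{-1}),\quad a=\Theta(\rho^2),\quad\lambda=\Theta(\rho^3),\quad\delta=\Theta(\rho^5),\quad p^*-a=O(\epsilon\rho^2).$$
By (2), all weights are $O(\rho^4)$.

**Claim 5.9.** *We have $\sum_{u,v}\mu(u)\mu(v)\mathbf E(u,v)^2=O(\epsilon^2\rho^7)$. There is a set $U$ of $\Theta(\rho^{-4})$ vertices on which $\ell(u)=O(\epsilon\rho^5)$ and $\mu(u)=(1+O(\epsilon))/n_q$.*

*Proof.* In Lemma 4.1 we have $\gamma=\Theta(1/\rho)$, so the sum there is $O(\epsilon\rho^7)$. Multiply this estimate by $\mu(u)\mu(v)$ and sum over distinct non-adjacent $u,v$.

A pair $(w,w')$ with $\mathbf E(w,w')>0$ is counted whenever $u\in N(w)\setminus N(w')$ and $v\in N(w)\setminus\{u\}$. These pairs $(u,v)$ have total weight $\Omega(\rho^2)$. Therefore
$$\bar\ell:=\sum_w\mu(w)\ell(w)=O(\epsilon\rho^5).$$
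The first assertion follows, since $\mathbf E(u,v)\le p^*-a$. For the second, let $U=\{u:\ell(u)\le2\bar\ell\}$. Then $\mu(U)\ge1/2$, and (2) and (4) give the estimate on the weights. ∎

Let $\phi_i$ be an orthonormal eigenbasis of $\mathbf A$ in $L^2(\mu)$, with eigenvalues $\xi_i$. Split the kernel $\sum_i(\lambda^2-\xi_i^2)\phi_i(u)\phi_i(v)$ of the operator $\lambda^2-\mathbf A^2$ as $\mathbf Y+\mathbf Z$, where $\mathbf Z$ collects the terms with $|\xi_i|\le\lambda$. The identity operator has kernel $1_{u=v}/\mu(u)$, so (1) becomes
$$\mathbf A(u,v)=\left(\frac\rho a-1-\frac{\lambda^2}{a\mu(u)}\right)1_{u=v}+\frac{\mathbf Z(u,v)}a+\frac{\mathbf E(u,v)}a+\left(1+\frac{\mathbf Y(u,v)}a\right).\tag{21}$$
We regard (21) as an identity between ordinary matrices and estimate its four terms.

**The diagonal term.** For $u\in U$, it equals
$$\frac{k_q}{c_q}-1-\frac{q^2}{c_q}+O(\epsilon)=q+O(\epsilon).$$
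Here we used $a=(1+O(\epsilon\rho^3))c_q/n_q$.

**The term $\mathbf Z/a$.** This matrix is positive semidefinite. For $|\xi|\le\lambda$ we have
$$\lambda^2-\xi^2\le\frac{2\lambda}a(\lambda-\xi)(\lambda+a+\xi),$$
so $\mathbf Z\preceq(2\lambda/a)\mathbf L$. The kernel of $\mathbf L$ has diagonal entries $\ell(u)/\mu(u)$. Hence, for $u\in U$,
$$\frac{\mathbf Z(u,u)}a\le\frac{2\lambda\,\ell(u)}{a^2\mu(u)}=O(\epsilon).$$

**The last term.** Its rank is at most $2$ plus the number of eigenvalues $\xi_i<-\lambda$. As $\sum\xi_i^2=\rho$, at most $4\rho/a^2=O(\rho^{-3})$ eigenvalues satisfy $\xi_i\le-a/2$. If $-a/2<\xi_i<-\lambda$, then (1) gives
$$\langle\phi_i,\mathbf E\phi_i\rangle\le\xi_i^2+a\xi_i\le-\lambda a/2.$$
By Claim 5.9, $\sum_i\langle\phi_i,\mathbf E\phi_i\rangle^2=O(\rho^7)$, so there are $O(\rho^{-3})$ such eigenvalues as well. The rank is therefore at most some integer $g=\Theta(\rho^{-3})$.

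**The term $\mathbf E/a$.** Put
$$\omega=1+\frac{\log q}{\log(1/\tau)},\qquad m=\lceil11g\omega\rceil.$$
Since $m=O(\rho^{-3}\log(1/\rho))$, we have $m\le|U|$. By Claim 5.9, the squares of the entries of $\mathbf E/a$ on $U\times U$ sum to $O(\epsilon^2\rho^{-5})$. The diagonal is zero. Averaging over $m$-subsets, we find $S\subseteq U$ with $|S|=m$ for which the sum over $S\times S$ is
$$O\big((m/|U|)^2\epsilon^2\rho^{-5}\big)=O(m\omega\epsilon^2).$$
By Cauchy–Schwarz, the singular values of this submatrix sum to $O(m\epsilon\sqrt\omega)$.

Now restrict (21) to $S\times S$. The adjacency matrix of $G[S]$ takes the form $q\,\mathrm{Id}+Y+Z$, with $\operatorname{rank}Y\le g$ and $\|Z\|_1=O(m\epsilon\sqrt\omega)$. Subtract $j\,\mathrm{Id}$, where $j$ is an integer nearest to $q$. The result is an integer matrix of spectral norm at most $m+j\le q^5$.

If $\|Z\|_1\le\tau m/8$, Lemma 5.8 gives $m\le10g\omega$, contrary to the choice of $m$. Hence $\epsilon=\Omega(\tau/\sqrt\omega)=\Omega(\psi(q))$, as required.

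It remains to treat $\rho\in[\rho_*,\rho_0]$. Here $\mathsf{Krein}(\rho)\ge\rho_*^2$. By Theorem 2.1, $a(\rho)\le\rho_*^2/2$ with finitely many exceptions. At each exception with $\tau>0$, Theorem 2.1 and Corollary 4.2 give $a(\rho)<\mathsf{Krein}(\rho)$. So the bound holds on this interval too, after decreasing $\kappa$. The same two results give the assertion about equality. This completes the proof of Theorem 3.1. ∎

## 6. Conclusion

We have shown that Razborov's bound is attained only at the densities of the Petersen graph and of Krein graphs, and we have found two further exact values of $a(\rho)$. Several questions remain.

Can $\psi(q)$ be replaced by $\tau$ in Theorem 3.1? A gain of larger order than $\rho^5\tau$, valid for all small $\rho$, would rule out all large Krein graphs. Indeed, the non-neighbours of a vertex of $\mathrm{Kr}(j)$ are known to induce a strongly regular graph with parameters
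$$\big((j^2+2j-1)(j^2+3j+1),\ j^3+2j^2,\ 0,\ j^2\big).$$
For this graph, both $\tau$ and $\psi(q)$ have order $1/j$, while $\mathsf{Krein}(\rho)-a=O(j^{-6})$. So if infinitely many Krein graphs exist, our gain has the correct order at these densities.

What is the right bound between $\rho_0$ and $3/10$? The Albert graphs (see [EL]) have $4t$ vertices, degree $t+1$ and minimum codegree $2$ for $t\ge4$. They show, for example, that $a(7/24)\ge1/12$. We do not know whether this is an equality.

Finally, Razborov's question whether $a(16/77)=4/77$, $a(5/28)=1/28$ and $a(7/50)=1/50$ remains open. Lemma 4.1 gives some information in the first case: in a twin-free counterexample, the codegree of every two distinct non-adjacent vertices would lie strictly between $4/77$ and $7/77$.
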